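\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\git}{/\!\!/}
\newcommand{\gr}{{\rm gr}\,}
\newcommand{\krn}{{\rm ker}\,}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Semisimple group actions in dimensions five and six]{Linearization of semisimple group actions\\ in dimensions five and six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
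Panyushev proved in 1984 that every action of a connected semisimple group on $\C^4$ is linearizable, and in 1989 Schwarz found nonlinearizable $SL_2$-actions on $\C^7$. We treat the two dimensions in between. We show that, for $n\le 6$, an action of a connected semisimple group on $\C^n$ is linearizable as soon as it has an orbit of codimension at most two. On $\C^5$ this covers every action with an orbit of dimension at least three. The remaining actions on $\C^5$ are put in normal form, and it follows that the linearization problem for faithful $SL_2$-actions on $\C^5$ is equivalent to a cancellation problem for threefolds. We then show that codimension two cannot be replaced by codimension three. Two explicit equations define a one-parameter family of generically free $SL_2$-actions on $\C^6$ whose quotient threefolds have no nontrivial $\G_a$-action. None of these actions is linearizable, all are stably linearizable, and they fall into uncountably many conjugacy classes.
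\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a complex linear algebraic group acting on an affine variety $X$. In the terminology of Freudenburg \cite{F25}, an equivariant closed embedding of $X$ in a $G$-module is a {\bf presentation} of the action. He finds the presentations of least dimension for the affine homogeneous spaces of $SL_2$, and he points out that for $X=\A^n$ the same task contains the linearization problem. Indeed, an action on $\A^n$ has a presentation of dimension $n$ exactly when it is {\bf linearizable}, that is, when $\A^n$ is equivariantly isomorphic to a $G$-module. His proof that the complement of a conic in $\mathbb{P}^2$ has no $SL_2$-equivariant embedding in $\A^4$ rests on the following result.

\begin{theorem}\label{KPP} {\rm (Kraft and Popov \cite{KP} for $n=3$, Panyushev \cite{Pa} for $n=4$)} For $n\le 4$, every action of a connected semisimple group on $\A^n$ is linearizable.
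\end{theorem}

In the other direction, Schwarz \cite{Sch} used equivariant vector bundles to construct nonlinearizable $SL_2$-actions on $\A^7$, and Knop \cite{Kn} found such actions, in suitable dimensions, for every nontrivial connected semisimple group. Kraft and Schwarz \cite{KS} analyzed the actions whose quotient is a curve. Their theory does not reach $SL_2$-actions on $\A^5$ or $\A^6$, where the quotient has dimension at least two.

Dimension six is affected by the recent failure of cancellation. The preprint \cite{OAI} gives a fourfold $Z\not\cong\A^4$ with $Z\times\A^1\cong\A^5$, and Asok, Dubouloz, Wendt and Wittich \cite{ADWW} give families of these. Letting $SL_2$ act on the second factor of $Z\times\A^2$ produces a nonlinearizable action on $\A^6$, all of whose orbits have dimension at most two. The cancellation problem in dimension three is listed as open in \cite{ADWW}. As far as we know, $SL_2$-actions with three-dimensional orbits were undecided on both $\A^5$ and $\A^6$. We settle both cases, with opposite answers.

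\begin{theorem}\label{main1} Let a connected semisimple group act on $\A^n$, where $n\le 6$. If some orbit has codimension at most two, then the action is linearizable.
\end{theorem}

In dimension five we describe all actions. Let $\V_d$ denote the irreducible $SL_2$-module of dimension $d+1$. We view $\V_1$ as the space of columns $\ell=(\ell_1,\ell_2)^T$, $\V_2$ as $\mathfrak{sl}_2$, and $\V_3$ as the space of cubic forms on $\V_1$.

\begin{theorem}\label{main2} Let a connected semisimple group $G\ne 1$ act faithfully on $X=\A^5$. If some orbit has dimension at least three, then the action is linearizable. Otherwise $Z=X\git G$ is a smooth threefold and one of the following holds.
\begin{itemize}
\item [{\bf (a)}] $G=SL_2$ and $X\cong\V_1\times Z$. The action is linearizable if and only if $Z\cong\A^3$.
\item [{\bf (b)}] $G=PSL_2$ and $X\cong\{ (q,z)\in\V_2\times Z\,\vert\, \det q=f(z)\}$ for some $f\in\OO (Z)$. The action is linearizable if and only if $Z\cong\A^3$ and $f$ is a variable.
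\end{itemize}
\end{theorem}

\begin{corollary} Every faithful $SL_2$-action on $\A^5$ is linearizable if and only if every variety $Z$ with $Z\times\A^2\cong\A^5$ is isomorphic to $\A^3$.
\end{corollary}

We do not decide whether nonlinearizable actions of type (a) or (b) exist. To describe the examples in dimension six, write $f\in\V_3$ as
$f=a_0\ell_1^3+3a_1\ell_1^2\ell_2+3a_2\ell_1\ell_2^2+a_3\ell_2^3$ and define:
\[
Q_f(\ell )=\begin{pmatrix} a_1\ell_1^2+2a_2\ell_1\ell_2+a_3\ell_2^2\cr -a_0\ell_1^2-2a_1\ell_1\ell_2-a_2\ell_2^2\end{pmatrix}
\,\, ,\,\,
h_f=\begin{pmatrix} a_0a_3-a_1a_2 & 2(a_1a_3-a_2^2)\cr 2(a_1^2-a_0a_2) & a_1a_2-a_0a_3\end{pmatrix}
\]
Up to constants, $Q_f(\ell )$ and $h_f\ell$ are the Hamiltonian vector fields of $f$ and of its Hessian, so both are equivariant. We have $h_f^2=\Delta (f)I$, where $\Delta$ is the discriminant.

\begin{theorem}\label{main3} For $c\in\C\setminus\{ 0,\frac{1}{4}\}$, define the $SL_2$-variety:
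\[
X_c=\big\{ (f,\ell ,m)\in\V_3\oplus\V_1\oplus\V_1\,\,\big\vert\,\, \ell=Q_f(\ell )+\big( (c+\Delta (f))I-h_f\big)\, m\big\}
\]
\begin{itemize}
\item [{\bf (a)}] $X_c\cong\A^6$ as a variety. The action is generically free and has one fixed point.
\item [{\bf (b)}] $X_c\git SL_2$ has no nontrivial $\G_a$-action, and $X_c$ is not linearizable.
\item [{\bf (c)}] $X_c\times\V_1$ is linearizable.
\item [{\bf (d)}] If $c'$ is transcendental over $\Q (c)$, then $X_c$ and $X_{c'}$ are not isomorphic as $SL_2$-varieties.
\end{itemize}
Consequently, {\it Theorem\,\ref{main1}} fails in codimension three, and six is the least $n$ for which $\A^n$ has a nonlinearizable action of a connected semisimple group with an orbit of dimension at least three.
\end{theorem}

As in \cite{KP,Pa,KS}, the positive results begin with Luna's slice theorem and Smith theory. These show that the action agrees with its tangent module locally over the quotient. The passage from local to global uses the modules of covariants, which are free in our situation. A suitable choice of their generators is the linearizing map.

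The variety $X_c$ is a bundle of planes over $\V_3$ with nonlinear transition functions. It is an affine modification, in the sense of Kaliman and Zaidenberg \cite{KZ}, of $\V_3\oplus\V_1$ along two level sets of $\Delta$, and the center is a family of parabolas. Over one level set an equivariant shear straightens the parabolas. But this shear depends on a square root of $\Delta$, so it does not extend over $\V_3$. We turn this into an obstruction by the filtration method of Makar-Limanov \cite{ML}.

\setcounter{tocdepth}{1}
\tableofcontents


\section{Preliminaries}\label{prelim}

The ground field is $\C$. In {\it Sections\,\ref{prelim}--\ref{proofs}}, $G$ is a connected semisimple group acting on $X=\A^n$. We set $B=\OO (X)$, $A=B^G$ and $Y={\rm Spec}(A)$, and $\pi :X\to Y$ is the quotient morphism.

\subsection{Results used} We need the following four theorems.

\begin{theorem}\label{Fank} {\rm (Fankhauser \cite{Fa})} If a connected reductive group acts on $\A^n$ with quotient of dimension at most three, then it has a fixed point.
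\end{theorem}

\begin{theorem}\label{KSthm} {\rm (Kraft and Schwarz \cite{KS}, VI.3.2)} Let a connected reductive group act on $\A^n$ with one-dimensional quotient. If the group is simple, or if the tangent module at a fixed point is self-dual, then the action is linearizable.
\end{theorem}

\begin{theorem}\label{plane} {\rm (Fujita \cite{Fu}, Miyanishi and Sugie \cite{MS})} A smooth factorial affine surface with constant units and negative logarithmic Kodaira dimension is isomorphic to $\A^2$.
\end{theorem}

\begin{theorem}\label{curves} Let $C\subset\A^2$ be an irreducible closed curve.
\begin{itemize}
\item [{\bf (a)}] {\rm (Abhyankar and Moh \cite{AM}, Suzuki \cite{Su})} If $C\cong\A^1$, then the ideal of $C$ is generated by a variable.
\item [{\bf (b)}] {\rm (Zaidenberg and Lin \cite{ZL})} If $C$ is homeomorphic to $\C$, then in suitable coordinates $C$ is given by $x^a=y^b$ with $a,b$ coprime.
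\end{itemize}
\end{theorem}

\subsection{Covariants} For a $G$-module $W$, let $\M (W)$ be the set of equivariant morphisms $X\to W$. It is a finitely generated $A$-module, and its elements are called {\bf covariants}.

\begin{lemma}\label{covariants} The following properties hold.
\begin{itemize}
\item [{\bf (a)}] $A$ is factorially closed in $B$, hence a UFD, and $\dim Y$ is the least codimension of an orbit.
\item [{\bf (b)}] If $Y$ is smooth of dimension $k\le 2$, then $Y\cong\A^k$.
\item [{\bf (c)}] $\M (W)$ is free if it has rank one or if $Y\cong\A^2$.
\item [{\bf (d)}] If the orbit $Gx$ is closed, then evaluation at $x$ maps $\M (W)$ onto $W^{G_x}$.
\end{itemize}
\end{lemma}

\begin{proof} Since $G$ is connected and has no nontrivial character, every prime factor of the numerator or denominator of an invariant rational function is invariant. Together with Rosenlicht's theorem, this gives (a). Since $Y$ is dominated by $\A^n$, its units are constant and, if $k>0$, its logarithmic Kodaira dimension is negative. So (b) is clear for $k\le 1$, and follows from {\it Theorem\,\ref{plane}} for $k=2$.

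A $G$-stable prime divisor of $X$ is defined by an element of $A$, so it maps onto a divisor of $Y$. Hence the preimage of a closed set of codimension at least two has codimension at least two, and $\M (W)$ is reflexive. A reflexive module of rank one over a UFD is free, and so is a reflexive module over $\C^{[2]}$. This is (c). Part (d) holds because $B\to\OO (Gx)$ is surjective and $G$ is reductive.
\end{proof}

\subsection{Slices}\label{slices} From now on assume that $G$ fixes a point $o\in X$, and let $V=T_oX$ be the {\bf tangent module}. If $Gx$ is closed, then $G_x$ is reductive, and the {\bf type} of $Gx$ is the conjugacy class of the pair consisting of $G_x$ and the $G_x$-module $T_xX$. We say that $X$ is {\bf modeled on $V$} if every closed orbit in $X$ has the type of a closed orbit in $V$. The slice theorem \cite{Lu} gives the following.

\begin{itemize}
\item [(S1)] There is a covariant $\lambda :X\to V$ with $\lambda (o)=0$ and $d_o\lambda ={\rm id}$. It induces an \'etale map from a neighborhood $Y_0$ of $\pi (o)$ to $V\git G$, and $\pi^{-1}(Y_0)=Y_0\times_{V\git G}V$. In particular, $X$ and $V$ have quotients of the same dimension, the same kernel, and the same principal isotropy group $H_0$. The stabilizer of any point with closed orbit contains a conjugate of $H_0$.
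\item [(S2)] If $X$ is modeled on $V$, then $Y$ is covered by \'etale maps $Y'\to Y$, with $Y'$ affine, for each of which there are an \'etale map $Y'\to V\git G$ and an equivariant isomorphism $Y'\times_YX\cong Y'\times_{V\git G}V$ over $Y'$. Modules of covariants commute with these base changes.
\end{itemize}

\begin{lemma}\label{criterion} Let $d\in A$ be a prime element with $d(o)=0$. If a covariant $\varphi :X\to V$ is injective on $\{ d\ne 0\}$ and $d_o\varphi$ is invertible, then $\varphi$ is an isomorphism.
\end{lemma}

\begin{proof} By Zariski's Main Theorem, $\varphi$ is an open immersion on $\{ d\ne 0\}$. Since $d$ is prime in $B$, the Jacobian of $\varphi$ is a constant times a power of $d$. It does not vanish at $o$, so it is constant. Thus $\varphi$ is \'etale and birational, hence an open immersion. The complement of its image is empty or a hypersurface, and a hypersurface would give a nonconstant unit of $B$.
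\end{proof}

\subsection{Fixed point sets} Call a closed subgroup $S\subset G$ {\bf $p$-toral} if $S^0$ is a torus (possibly trivial) and $S/S^0$ is a $p$-group. By Smith theory, the smooth variety $X^S$ is then $\F_p$-acyclic; see \cite{Br}, Chapter III. In particular, $X^S$ is irreducible of dimension $\dim V^S$. It is a point if $V^S=0$, and it is isomorphic to $\A^1$ if $\dim V^S=1$.

\begin{lemma}\label{Smith} Let $S\subset G$ be $p$-toral.
\begin{itemize}
\item [{\bf (a)}] If $S'\supset S$ is a reductive subgroup with $V^{S'}=V^S$, then $X^{S'}=X^S$.
\item [{\bf (b)}] Let $x\in X$ and $v\in V$ have closed orbits and the same stabilizer $H$. If $H$ is connected or $p$-toral, then $Gx$ and $Gv$ have the same type.
\end{itemize}
\end{lemma}

\begin{proof} In (a), $X^{S'}$ is closed in the irreducible variety $X^S$ and has the same dimension at $o$. For (b), note that the $S$-module $T_xX$ is the same at all points of the connected set $X^S$, so it is isomorphic to $V$. Apply this to $S=H$, or to a maximal torus of $H$.
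\end{proof}


\section{Elementary tangent modules}\label{elementary}

The results of this section hold for every $n$.

\begin{definition} The $G$-module $V$ is {\bf elementary} if $G=G_1\times\cdots\times G_r$ and $V=V^G\oplus W_1\oplus\cdots\oplus W_r$, where $G_i$ acts trivially on $W_j$ for $j\ne i$, and each pair $(G_i,W_i)$ is isomorphic to one of:
\[
(SL_m,\C^m)\,\, ,\,\, (Sp_m,\C^m)\quad (m\ge 2)\qquad\text{or}\qquad (Spin_m,\C^m)\quad (m\ge 3)
\]
\end{definition}

Here $(Spin_3,\C^3)=(SL_2,\V_2)$ and $Spin_4=SL_2\times SL_2$. Number the summands so that the orthogonal ones are $W_1,\hdots ,W_e$, with quadratic forms $q_1,\hdots ,q_e$, and set $W=\bigoplus_iW_i$. Then $V\git G=V^G\times\A^e$.

For $i\le e$, choose an orthonormal basis of $W_i$. Let $\epsilon_i$ be its first vector, $K_i\cong Spin_{m-1}$ the stabilizer of $\epsilon_i$ in $G_i$, and $D_i\subset G_i$ the finite $2$-group of elements acting diagonally. For $i>e$, let $D_i$ be a maximal torus of $G_i$. The group $D=\prod_iD_i$ is $2$-toral, $W^D=0$, and $W_i^{D_i\cap K_i}=\C\epsilon_i$ for $i\le e$.

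\begin{proposition}\label{normalform} If $V$ is elementary, then $Y$ is smooth and
\[
X\cong\{ (w,y)\in W\times Y\,\vert\, q_i(w_i)=f_i(y)\, ,\, 1\le i\le e\}
\]
for some $f_1,\hdots ,f_e\in A$. The schemes $\{ f_i=0\}$ are smooth and meet transversally.
\end{proposition}

\begin{proof} We first show that $X$ is modeled on $V$. For $I\subset\{ 1,\hdots ,e\}$, the vector $\sum_{i\in I}\epsilon_i$ has a closed orbit and the connected stabilizer:
\[
H_I=\prod_{i\in I}K_i\times\prod_{i\notin I}G_i
\]
Let $Gx$ be closed and $H=G_x$. By (S1) we may assume that $H$ contains $H_{\{ 1,\hdots ,e\}}$. Let $I$ be the set of $i$ with $G_i\not\subset H$, so that $H_I\subset H$.

Let $i\in I$. The projection of $H$ to $G_i$ normalizes $H\cap G_i$, and $K_i$ lies in no proper normal subgroup of $G_i$. So this projection is a proper reductive subgroup of $G_i$ containing $K_i$. Its identity component is therefore $K_i$, and $H\epsilon_i\subset\{\pm\epsilon_i\}$. Every choice of signs is realized by an element of $D$, so $H=SH_I$ for the $2$-toral group $S=H\cap D$. If an element of $S$ sends $\epsilon_i$ to $-\epsilon_i$ for some $i\in I$, then $W_i^S=0$ and $V^S=V^{SG_i}$. By {\it Lemma\,\ref{Smith}(a)}, $G_i$ fixes $x$, a contradiction. Hence $H=H_I$, and $X$ is modeled on $V$ by {\it Lemma\,\ref{Smith}(b)}. By (S2), $Y$ is smooth.

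For general $w_i\in W_i$, the stabilizer of $w_i$ in $G_i$ fixes only the line $\C w_i$ in $W_i$. So an equivariant morphism $V\to W_i$ is the product of the projection ${\rm pr}_i$ with an invariant rational function, and this function is regular because $\dim W_i\ge 2$. By (S2) and {\it Lemma\,\ref{covariants}(c)}, $\M (W_i)=A\varphi_i$ for some $\varphi_i$. Set $f_i=q_i\circ\varphi_i$. After a base change $Y'\to Y$ as in (S2), $\varphi_i$ becomes ${\rm pr}_i$ times a unit of $\OO (Y')$. Hence $(\varphi_1,\hdots ,\varphi_r,\pi )$ becomes an isomorphism onto the stated subscheme of $W\times Y'$, and the $f_i$ have the stated property on $Y'$. Both assertions descend to $Y$.
\end{proof}

For $e=0$ this is a case of the theorem of Bass and Haboush \cite{BH}. For $SL_2$-threefolds, compare \cite{F24}.

\begin{corollary}\label{elem-lin} If $V$ is elementary and $\dim Y\le 2$, then $X\cong V$.
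\end{corollary}

\begin{proof} By {\it Lemma\,\ref{covariants}(b)}, $Y\cong\A^k$, where $e\le k\le 2$. It suffices to show that $f_1,\hdots ,f_e$ belong to a system of variables. Their common zero scheme is smooth and isomorphic to $X^D$, so it is a point if $e=k$ and a line if $e=k-1$. This settles $k=1$, and {\it Theorem\,\ref{curves}(a)} settles $k=2$, $e=1$.

Let $k=e=2$, and let $S$ be the stabilizer of $\epsilon_2$ in $D$. Then $X^S\cong\A^1$ maps onto the smooth curve $\{ f_1=0\}$, which is therefore a line. So $A=\C [f_1,s]$ for some $s$. In the same way $\{ f_2=0\}$ is a line. On this line $f_1$ has a single simple zero, so it is a coordinate there. Hence the line is a graph $s=g(f_1)$, and $A=\C [f_1,f_2]$.
\end{proof}


\section{$SL_2$-actions on $\A^5$ with three-dimensional orbits}\label{five}

Here $G=SL_2$ and $n=5$. Let $T$ be the diagonal torus, $N$ its normalizer, $\Z_m\subset T$ the subgroup of order $m$, and ${\rm BD}_8\subset N$ the quaternion group. A proper reductive subgroup of $G$ is finite or conjugate to $T$ or $N$. There are four nontrivial five-dimensional modules which are not elementary. Their invariants are classical.
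\[
\begin{array}{lllll}
V & \text{elements} & H_0 & \text{generators of } \OO (V)^G & d_V\\ \hline
2\V_1\oplus\V_0 & (\ell ,\ell',s) & 1 & \det (\ell ,\ell')\, ,\, s & \det (\ell ,\ell')\\
\V_3\oplus\V_0 & (f,s) & \Z_3 & \Delta (f)\, ,\, s & \Delta (f)\\
\V_2\oplus\V_1 & (q,\ell ) & 1 & \det (\ell ,q\ell )\, ,\, \det q & \det (\ell ,q\ell )\\
\V_4 & & {\rm BD}_8 & g_2\, ,\, g_3 \text{ of degrees } 2,3 & g_2^3-27g_3^2
\end{array}
\]
In each case $d_V$ is a reduced equation of the image of $V^T$ in $V\git G\cong\A^2$, and every fiber over $\{ d_V\ne 0\}$ is a single orbit $G/H_0$. In this section we prove:

\begin{theorem}\label{four} If $V$ is one of these four modules, then $X\cong V$.
\end{theorem}

\subsection{The quotient} In all four cases $\dim V^T=1$, so $X^T\cong\A^1$.

\begin{lemma}\label{modeled} $X$ is modeled on $V$, and $Y\cong\A^2$.
\end{lemma}

\begin{proof} Let $H$ be the stabilizer of a point with closed orbit. We determine $H$ up to conjugacy, using {\it Lemma\,\ref{Smith}(a)} and the fact that every element of finite order is conjugate into $T$.

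For $V=2\V_1\oplus\V_0$ we have $X^{\Z_p}=X^G$ for all primes $p$. So $H$ is $1$ or $G$.

For $V=\V_3\oplus\V_0$ we have $X^{\Z_m}=X^G$ when $m=9$ or $m$ is a prime other than $3$. Since $H$ contains $H_0$, it is $\Z_3$ or $G$.

For $V=\V_2\oplus\V_1$ we have $X^N=\{ o\}$, and $X^{\Z_p}=X^T$ for odd primes $p$. The set $G\cdot X^T$ has dimension three, so it is dense in the irreducible threefold $X^{\Z_2}$. Therefore every point of $X^{\Z_2}$ has an infinite stabilizer. So $H$ is $1$, $T$ or $G$.

For $V=\V_4$ we have $X^{\Z_m}=X^N$ when $m=8$ or $m$ is an odd prime. So $H$ is $N$, $G$, or a finite group of exponent $4$ containing $H_0$. In the last case $H={\rm BD}_8$.

Each group found is connected or $p$-toral, and is the stabilizer of a point of $V$ with closed orbit. Now apply {\it Lemma\,\ref{Smith}(b)}, (S2) and {\it Lemma\,\ref{covariants}(b)}.
\end{proof}

Let $C=\pi (X^T)$. The orbit of a $T$-fixed point is closed (\cite{Kr}, III.2.5), and it meets $X^T$ in a single $N$-orbit. So $X^T/N\cong\A^1\to C$ is a finite bijection. By {\it Lemma\,\ref{modeled}}, every fiber of $\pi$ over $Y\setminus C$ is a single orbit $G/H_0$, and $(Y,C)$ is \'etale locally isomorphic to $(V\git G,\{ d_V=0\})$. By {\it Lemma\,\ref{covariants}(c)}, $\M (W)$ is free of rank $\dim W^{H_0}$ for every $W$.

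In the first three cases $C$ is smooth, so $C=X^T/N\cong\A^1$. Since $d_V\circ\lambda$ is a reduced equation of $C$ near $\pi (o)$, {\it Theorem\,\ref{curves}(a)} shows the following in these cases.
\begin{itemize}
\item [$(\dag )$] If $d\in A$ has zero set $C$ and divides $d_V\circ\lambda$, then $A=\C [d,s]$ for some $s$. The restriction of $s$ to $C$ can be any prescribed coordinate on $C$.
\end{itemize}

\subsection{The case $V=2\V_1\oplus\V_0$} Let $\ell ,\ell'$ be a basis of $\M (\V_1)$ and $d=\det (\ell ,\ell')$. By {\it Lemma\,\ref{covariants}(d)}, the zero set of $d$ is $C$. The two $\V_1$-components of $\lambda$ are $A$-linear combinations of $\ell$ and $\ell'$. It follows that $d$ divides $d_V\circ\lambda$, and that $d_o(\ell ,\ell')$ is injective on $2\V_1$. Take $s$ as in $(\dag )$ and set $\varphi =(\ell ,\ell',s)$. Since $s$ restricts to a coordinate on $X^G=X^T$, $d_o\varphi$ is invertible. Moreover, $\varphi$ induces an isomorphism of quotients, and it maps each fiber over $Y\setminus C$ onto a free orbit. By {\it Lemma\,\ref{criterion}}, $\varphi$ is an isomorphism.

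\subsection{The case $V=\V_3\oplus\V_0$} The module $\M (\V_2)$ has rank one. Let $h$ be a generator and $d=-\det h$. Then $h$ vanishes on $X^G$. At a point $x$ over $Y\setminus C$ with stabilizer $\Z_3$, {\it Lemma\,\ref{covariants}(d)} gives $h(x)={\rm diag}(\tau ,-\tau )$ with $\tau\ne 0$. So the zero set of $d$ is $C$. If $\lambda_3$ is the $\V_3$-component of $\lambda$, then $h_{\lambda_3}\in Ah$, so $d$ divides $\Delta\circ\lambda_3$. By $(\dag )$, $A=\C [d,s]$.

Let $J$ be the endomorphism of $\M (\V_3)$ given by the Lie algebra action of $\frac{1}{3}h$. At a point $x$ as above, covariants take their values in $\V_3^{\Z_3}=\C\ell_1^3\oplus\C\ell_2^3$, where $J$ acts diagonally with eigenvalues $\pm\tau$. Hence $J^2=d$, and $\M (\V_3)$ is a module over the polynomial ring $A[J]=\C [J,s]$. Being free of rank two over $A$, it is maximal Cohen--Macaulay of rank one over $\C [J,s]$, hence free. Let $f$ be a generator.

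We have $\lambda_3\in Af+AJf$, and $d_o(Jf)=0$ because $h$ and $f$ vanish at $o$. So $d_of\ne 0$. Since $s$ is a coordinate on $X^G$, Schur's lemma shows that $\varphi =(f,s)$ has invertible differential at $o$. For $x$ as above, $f(x)$ and $Jf(x)$ span $\V_3^{\Z_3}$, so both coefficients of $f(x)$ are nonzero. Thus $f(x)$ has nonzero discriminant and stabilizer $\Z_3$. It follows that $\Delta\circ f$ is a constant times a power of $d$. Both $\Delta\circ f$ and $d$ vanish to order four at $o$, so the exponent is one. Therefore $\varphi$ induces an isomorphism of quotients and is injective on $\{ d\ne 0\}$, and {\it Lemma\,\ref{criterion}} applies.

\subsection{The case $V=\V_2\oplus\V_1$} Let $L$ be a $2\times 2$ matrix whose columns $\ell ,\ell'$ form a basis of $\M (\V_1)$, and set $d=\det L$. Write $\lambda =(\lambda_2,\lambda_1)$. The zero set of $d$ is $C$ by {\it Lemma\,\ref{covariants}(d)}, and $d$ divides $\det (\lambda_1,\lambda_2\lambda_1)$. Choose a coordinate $\tau$ on $X^T$ which vanishes at $o$. Then $N/T$ acts by $\tau\mapsto -\tau$. By $(\dag )$, $A=\C [d,s]$ with $s\vert_C=\tau^2$.

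An element of $\M (\V_2)$ restricts on $X^T$ to $g\cdot {\rm diag}(\tau ,-\tau )$ with $g\in\C [\tau^2]$. The polynomials $g$ which occur form an ideal. This ideal has no zero with $\tau\ne 0$ by {\it Lemma\,\ref{covariants}(d)}, and none at $\tau =0$ because $d_o\lambda_2\ne 0$. So there is a covariant $q\in\M (\V_2)$ with $g=1$. It satisfies $d_oq\ne 0$ and $-\det q\equiv s\pmod d$.

Multiplication by $q$ is an endomorphism $J$ of $\M (\V_1)$. Thus $qL=LK$ for a traceless matrix $K$ over $A$. On $\M (\V_1)/d\M (\V_1)$ we have $J^2=s$. This quotient is free of rank two over $\C [s]$, so it is free of rank one over $\C [J]$. After multiplying $L$ on the right by an element of $GL_2(\C [s])$, which changes $d$ by a constant factor, we may therefore assume that
\[
K=\begin{pmatrix} 0&s\cr 1&0\end{pmatrix}+dM
\]
for a traceless matrix $M$ over $A$. Let $L^*$ be the adjugate of $L$. Then $q'=q-LML^*$ belongs to $\M (\V_2)$ and:
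\[
q'L=L\begin{pmatrix} 0&s\cr 1&0\end{pmatrix}\implies q'\ell =\ell'\,\, ,\,\, \det (\ell ,q'\ell )=d\,\, ,\,\, \det q'=-s
\]
So $\varphi =(q',\ell )$ induces an isomorphism of quotients, and it is injective on $\{ d\ne 0\}$. Since $L(o)=0$, we have $d_oq'=d_oq\ne 0$. Since $\ell'=q'\ell$, we have $d_o\ell'=0$, and then $\lambda_1\in A\ell +A\ell'$ gives $d_o\ell\ne 0$. By Schur's lemma and {\it Lemma\,\ref{criterion}}, $\varphi$ is an isomorphism.

\subsection{The case $V=\V_4$} Let $\Gamma$ be the normalizer of $H_0={\rm BD}_8$. It is the binary octahedral group, $\Gamma /H_0\cong S_3$, and $E=V^{H_0}$ is the reflection representation of $S_3$. The smooth surface $P=X^{H_0}$ is $\F_2$-acyclic, hence $\Q$-acyclic.

Let $\sigma\in S_3$ have order three. The stabilizer of a point of $P^{\sigma}$ contains the binary tetrahedral group. Since $X^{\Z_3}=X^N$, it also contains a conjugate of $N$, so it equals $G$. Thus $P^{\sigma}=X^G$, and this set is finite because every fixed point has tangent module $\V_4$. By the Lefschetz formula $P^{\sigma}$ has Euler characteristic one. So $X^G=\{ o\}$.

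It follows that $C$ has exactly one singular point, an ordinary cusp at $\pi (o)$. By {\it Theorem\,\ref{curves}(b)}, we may identify $Y$ with $V\git G$ so that $C=\{ d_V=0\}$. Over $Y\setminus C$, both $P$ and $E$ restrict to connected principal $S_3$-coverings. The fundamental group of $Y\setminus C$ is the braid group on three strands, which is generated by two conjugate elements. A surjection onto $S_3$ must send them to distinct transpositions, so it is unique up to conjugacy. The two coverings are therefore isomorphic. Since $E$ is finite over $Y$ and $P$ is normal, the isomorphism extends to an $S_3$-equivariant morphism $\chi :P\to E$ over $Y$.

We claim that the restriction map $\M (\V_4)\to {\rm Mor}_{S_3}(P,E)$ is surjective. By (S2) it is enough to check this for $X=V$. The module ${\rm Mor}_{S_3}(E,E)$ is generated over $\OO (E)^{S_3}=\C [g_2,g_3]$ by its elements of degrees one and two, each of which is unique up to a scalar. They are the restrictions of the identity and of the Hessian of the quartic. This proves the claim.

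Let $\varphi :X\to V$ be a covariant extending $\chi$. It induces the identity on $Y$, and it maps each fiber over $Y\setminus C$ bijectively onto the corresponding fiber in $V$. If $d_o\varphi =0$, then every invariant vanishing at $o$ vanishes there to order at least four, which is false for $g_2\circ\lambda$. So $d_o\varphi$ is invertible by Schur's lemma, and {\it Lemma\,\ref{criterion}} applies. {\it Theorem\,\ref{four}} is proved.


\section{Semisimple groups in dimension at most six}\label{proofs}

We now deduce {\it Theorem\,\ref{main1}} and {\it Theorem\,\ref{main2}}. We may assume that $G\ne 1$ is simply connected and acts with finite kernel. A nontrivial orbit has dimension at least two, so $\dim Y\le 3$ in both theorems. By {\it Theorem\,\ref{Fank}} there is a fixed point, and $G$ acts on the tangent module $V$ with finite kernel. A prime will indicate a module for a second factor $SL_2$.

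\begin{lemma}\label{list} Suppose that $\dim V\le 6$, that $G\ne SL_2$, and that $V$ is not elementary. Then $\dim V=6$, and up to an automorphism of $G$ one of the following holds.
\begin{itemize}
\item [{\bf (a)}] $\dim V\git G=0$, and $(G,V)$ is $(SL_3,\C^3\oplus\C^3)$ or $(SL_2\times SL_3,\C^2\otimes\C^3)$.
\item [{\bf (b)}] $\dim V\git G=1$, $G=SL_3$, and $V$ is $S^2\C^3$ or $\C^3\oplus (\C^3)^*$.
\item [{\bf (c)}] $\dim V\git G=1$, $G=SL_2\times SL_2$, and $V$ is one of:
\[
\V_1\otimes\V_2'\,\, ,\,\, (\V_1\otimes\V_1')\oplus\V_1\,\, ,\,\, \V_3\oplus\V_1'\,\, ,\,\, 2\V_1\oplus\V_1'
\]
\end{itemize}
\end{lemma}

\begin{proof} Apart from the natural modules of $SL_m$, $Sp_m$ and $Spin_m$, the nontrivial irreducible modules of dimension at most six are $\V_3$, $\V_4$, $\V_5$, $\V_1\otimes\V_2'$, $\C^2\otimes\C^3$ and $S^2\C^3$. If $V$ has one of these as a summand, then $V$ is one of the last three or $\V_3\oplus\V_1'$. Otherwise some simple factor of $G$ acts nontrivially on two summands, and $V$ is one of the other four modules listed. The modules in (a) have a dense orbit. In (b) and (c) the invariants are generated by a single determinant, pairing or discriminant.
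\end{proof}

\begin{proof}[Proof of Theorem\,\ref{main1}] By {\it Lemma\,\ref{covariants}(a)}, $\dim Y\le 2$. If $V$ is elementary, use {\it Corollary\,\ref{elem-lin}}. Suppose that it is not. If $G=SL_2$, then $n\le 5$, and we use {\it Theorem\,\ref{KPP}} or {\it Theorem\,\ref{four}}. Otherwise {\it Lemma\,\ref{list}} applies. In case (a) of that lemma, $X\cong V$ by (S1). In case (b) the group is simple and in case (c) the module is self-dual, so {\it Theorem\,\ref{KSthm}} applies.
\end{proof}

\begin{proof}[Proof of Theorem\,\ref{main2}] By {\it Theorem\,\ref{main1}} we may assume that $\dim Y=3$. By {\it Lemma\,\ref{list}} and the table in {\it Section\,\ref{five}}, $V$ is elementary. Its orbits have dimension at most two, so $V$ is $\V_1\oplus 3\V_0$ or $\V_2\oplus 2\V_0$. The two normal forms, with $Z=Y$, now come from {\it Proposition\,\ref{normalform}}. The stated conditions clearly imply linearizability. Conversely, an isomorphism $X\cong V$ induces an isomorphism $Z\cong V\git G=\A^3$. In case (b) it carries the image of $X^G$, whose ideal is $(f)$, to a coordinate plane.
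\end{proof}


\section{Nonlinearizable $SL_2$-actions on $\A^6$}\label{six}

This section proves {\it Theorem\,\ref{main3}} and is independent of the preceding ones. Let $G=SL_2$, $R=\OO (\V_3)$, $B=\OO (X_c)$ and $A=B^G$. Write $Q=Q_f$ and $h=h_f$, identify scalars with scalar matrices, and set:
\[
p=c+\Delta\quad\text{and}\quad F=p^2-\Delta=\Delta^2+(2c-1)\Delta +c^2
\]
Then $(p+h)(p-h)=F=\det (p-h)$. As a polynomial in $\Delta$, $F$ has two distinct nonzero roots. Since $\Delta$ is homogeneous, the hypersurface $\{ F=0\}\subset\V_3$ is smooth and reduced.

A cubic with $\Delta (f)\ne 0$ is $G$-equivalent to one of the form $a_0\ell_1^3+a_3\ell_2^3$. For this cubic, with $\tau =a_0a_3$:
\begin{equation}\label{diagonal}
h=\begin{pmatrix}\tau &0\cr 0&-\tau\end{pmatrix}\quad\text{and}\quad Q(\ell )=\begin{pmatrix} a_3\ell_2^2\cr -a_0\ell_1^2\end{pmatrix}
\end{equation}
Let $\alpha =f(\ell )$, $\beta =\det (Q(\ell ),h\ell )$ and $\eta =\frac{1}{2}\det (h\ell ,\ell )$. These are the classical covariants of the cubic, of degrees $3,3,2$ in $\ell$, and:
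\begin{equation}\label{Cayley}
\OO (\V_3\oplus\V_1)^G=\C [\Delta ,\alpha ,\beta ,\eta ]\quad\text{with the single relation}\quad \beta^2-\Delta\alpha^2+4\eta^3=0
\end{equation}

\subsection{The underlying variety}

\begin{lemma}\label{local} Each point of $\{ F=0\}$ has a principal open neighborhood ${\rm Spec}(R')$ in $\V_3$ with the following property. There are a basis $x,y$ of $R'\ell_1\oplus R'\ell_2$ and units $\kappa ,\kappa'\in R'$ such that:
\[
R'\otimes_RB=R'[x,y,z]/(x-\kappa y^2-Fz)\quad\text{and}\quad \eta\equiv\kappa' xy \pmod F
\]
\end{lemma}

\begin{proof} At the given point $p^2=\Delta\ne 0$, so $p+h$ and $p-h$ have rank one. Choose constant rows $u_0,v_0$ such that $u=u_0(p+h)$ and $v=v_0(p-h)$ are nonzero there. Modulo $F$ we have $uh\equiv pu$ and $vh\equiv -pv$. So the rows $u,v$ form an invertible matrix over some neighborhood ${\rm Spec}(R')$. Its product with $p-h$ has the rows $Fu_0$ and $v_1=v(p-h)$. Comparing determinants shows that $u_0,v_1$ also form an invertible matrix. In the coordinates $x=u\ell$, $y=v\ell$, $z_0=u_0m$ and $w=v_1m$, the equations of $X_c$ are:
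\[
x=uQ(\ell )+Fz_0\quad\text{and}\quad y=vQ(\ell )+w
\]
The second equation eliminates $w$. At a point of $\{ F=0\}$, bring $f$ to the form (\ref{diagonal}). Then $x$ and $y$ are nonzero multiples of $\ell_1$ and $\ell_2$, in some order. So $uQ(\ell )$ is a nonzero multiple of $y^2$, and $\eta$ is a nonzero multiple of $xy$. Since $\{ F=0\}$ is reduced, $uQ(\ell )=\kappa y^2+Fg$ for some $g\in R'[x,y]$, and $\eta\equiv\kappa'xy$. Shrink the neighborhood so that $\kappa$ and $\kappa'$ are units, and set $z=z_0+g$.
\end{proof}

In the lemma, $R'\otimes_RB=R'[y,z]$. Also $B_F=R_F[\ell_1,\ell_2]$. So $B$ is a locally polynomial $R$-algebra. By the theorem of Bass, Connell and Wright \cite{BCW}, it is the symmetric algebra of a projective $R$-module, and this module is free by the Quillen--Suslin theorem. Therefore $B\cong R^{[2]}\cong\C^{[6]}$. The origin is the only fixed point, and its tangent module is $\V_3\oplus\V_1$. The action is generically free because it agrees with the action on $\V_3\oplus\V_1$ where $F\ne 0$. This proves part (a).

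\subsection{The graded ring} Filter $B\subset R_F[\ell_1,\ell_2]$ by the total degree in $\ell_1,\ell_2$, denoted $\deg$. The associated graded ring $\gr B$ is the subring of $R_F[\ell_1,\ell_2]$ spanned by the leading forms of elements of $B$. The filtration is $G$-stable, so $\bar{A}:=\gr A=(\gr B)^G$. In the next lemma, derivations need not be $\C$-linear.

\begin{lemma}\label{double} $\bar{A}$ is a finitely generated $\C$-algebra whose part of degree zero is $\C [\Delta ]$. For every derivation $\delta$ of $\bar{A}$, $F$ divides $(\delta F)^2$ in $\bar{A}$.
\end{lemma}

\begin{proof} Let $R'$ be as in {\it Lemma\,\ref{local}}. The monomials $x^iy^{\epsilon}z^j$ with $\epsilon\in\{ 0,1\}$ form an $R'$-basis of $R'\otimes B$. The leading form of $z$ is $\bar{z}=-\kappa y^2/F$, so the leading forms of these monomials are linearly independent over $R'$. It follows that:
\[
R'\otimes_R\gr B=R'[x,y,\bar{z}]/(\kappa y^2+F\bar{z})
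\]
This hypersurface is singular only where $F=y=\bar{z}=0$, which has codimension two. So $\gr B$ is a normal, finitely generated $R$-algebra whose part of degree zero is $R$. This gives the first assertion.

Let $\nu$ be the valuation of any prime divisor of $\gr B$ on which $F$ vanishes. The local equation gives $\nu (x)=\nu (\bar{z})=0$, $\nu (y)=1$ and $\nu (F)=2$, and therefore $\nu (\eta )=1$. By normality, $\theta =\eta^2/F$ belongs to $\bar{A}$, and $\nu (\theta )=0$. The identity $2\eta\,\delta\eta =F\,\delta\theta +\theta\,\delta F$ now gives $\nu (\delta F)\ge 1$. By normality again, $(\delta F)^2/F\in\bar{A}$.
\end{proof}

Recall that a nonzero locally nilpotent derivation $\delta$ of a domain of characteristic zero defines a degree function $\deg_{\delta}$ and has a factorially closed kernel. After the nonzero elements of the kernel are inverted, the ring becomes a polynomial ring in one variable over a field, and $\delta$ becomes the derivative. See \cite{F17}, Chapter 1.

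\begin{lemma}\label{rigid} $\bar{A}$ has no nonzero locally nilpotent derivation.
\end{lemma}

\begin{proof} Suppose that $\delta$ is one. Replacing $\delta$ by its component of highest degree, we may assume that it is homogeneous. We have $\delta F=F'(\Delta )\,\delta\Delta$, and $F$ and $F'$ are comaximal in $\C [\Delta ]$. By {\it Lemma\,\ref{double}}, $F$ divides $(\delta\Delta )^2$. If $\delta\Delta\ne 0$, this gives
\[
2\deg_{\delta}\Delta =\deg_{\delta}F\le 2\deg_{\delta}(\delta\Delta )=2\deg_{\delta}\Delta -2
\]
which is impossible. So $\delta\Delta =0$.

Let $K=\C (\Delta )$. By (\ref{Cayley}), $\delta$ extends to a nonzero homogeneous locally nilpotent $K$-derivation of:
\[
K[\alpha ,\beta ,\eta ]=K[\alpha ,\beta ]\oplus\eta K[\alpha ,\beta ]\oplus\eta^2K[\alpha ,\beta ]
\]
Its kernel is graded and has transcendence degree one over $K$, so it contains a nonzero homogeneous element $g$ of positive degree. The three summands have distinct degrees modulo $3$. Hence $g^3$ is a nonconstant form in $\alpha$ and $\beta$. The ring remains a domain over the algebraic closure of $K$, and there all linear factors of $g^3$ lie in the kernel. They are proportional, since otherwise $\delta\alpha =\delta\beta =0$ and $\delta =0$. So $\delta$ kills a nonzero linear form $w\in K\alpha\oplus K\beta$.

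Since $\Delta$ is not a square in $K$, $w$ does not divide $\beta^2-\Delta\alpha^2$. Completing the square gives $\beta^2-\Delta\alpha^2=r_1u^2-r_2w^2$, where $r_1,r_2\in K^*$ and $u,w$ is a basis of $K\alpha\oplus K\beta$. Thus:
\[
r_1u^2+4\eta^3=r_2w^2\implies r_1u\,\delta u=-6\eta^2\,\delta\eta
\]
As $\delta\ne 0$, both $\delta u$ and $\delta\eta$ are nonzero. Invert the nonzero elements of the kernel. Then $u$ and $\eta$ become coprime polynomials in one variable, so $\eta^2$ divides $\delta u$ and $u$ divides $\delta\eta$. This gives the contradiction $2\deg_{\delta}\eta <\deg_{\delta}u<\deg_{\delta}\eta$.
\end{proof}

Call a derivation $\partial$ with $\partial\C\subset\C$ {\bf locally finite} if every element lies in a $\partial$-stable subspace of finite dimension over $\C$.

\begin{corollary}\label{finite} Let $\partial\ne 0$ be a locally finite derivation of $A$. Then $\partial$ is not locally nilpotent, and $\deg\partial g\le\deg g$ for all $g\in A$.
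\end{corollary}

\begin{proof} Lift finitely many homogeneous generators of $\bar{A}$ to $A$. Each $g\in A$ is a $\C$-linear combination of monomials of degree at most $\deg g$ in these lifts. So $e=\max_{g\ne 0}(\deg\partial g-\deg g)$ is finite, and $\partial$ induces a nonzero homogeneous derivation of degree $e$ on $\bar{A}$. The induced derivation is locally nilpotent if $\partial$ is. It is also locally nilpotent if $e>0$, because $\deg\partial^jg$ is bounded in $j$. Both cases are excluded by {\it Lemma\,\ref{rigid}}.
\end{proof}

In particular, $X_c\git G$ has no nontrivial $\G_a$-action. If $X_c$ were linearizable, it would be isomorphic to its tangent module $\V_3\oplus\V_1$. But the ring (\ref{Cayley}) has the nonzero locally nilpotent derivation $\alpha^2\partial_{\beta}+2\beta\,\partial_{\Delta}$. This proves part (b).

\subsection{Stable linearization} We adjoin a variable and use a commutator, in the manner of Smith's proof of stable tameness \cite{Sm}. Choose $r\in\C [\Delta ]$ with $2pr\equiv 1\pmod F$, and set $\Pi =r(p+h)$. Over $\{ F=0\}$, $\Pi$ is the projection onto one eigenline of $h$ along the other. By (\ref{diagonal}), it follows that:
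\begin{equation}\label{shear}
\Pi\, Q(\ell +\Pi\ell')\equiv\Pi\, Q(\ell )\pmod F
\end{equation}
Let $S=R[\ell_1,\ell_2,\ell_1',\ell_2']$ be the coordinate ring of $\V_3\oplus\V_1\oplus\V_1$. Let $I\subset S$ be the ideal generated by $F$ and the entries of $\Pi (\ell -Q(\ell ))$, and let $I_0$ be generated by $F$ and the entries of $\Pi\ell$. On $X_c$ we have $m=(p+h)(\ell -Q(\ell ))/F$, so $\OO (X_c\times\V_1)=S[I/F]$. Likewise $S[I_0/F]$ is the polynomial ring over $R$ in the entries of $(p+h)\ell /F$ and $\ell'$, on which $G$ acts linearly.

Consider the equivariant automorphisms over $\V_3$ given by:
\[
\sigma (\ell ,\ell')=(\ell ,\ell'+\Pi\, Q(\ell ))\quad\text{and}\quad \rho (\ell ,\ell')=(\ell +\Pi\ell',\ell')
\]
By (\ref{shear}), $\gamma =\rho^{-1}\sigma^{-1}\rho\sigma$ is congruent modulo $F$ to $(\ell ,\ell')\mapsto (\ell +\Pi\, Q(\ell ),\ell')$. Using (\ref{shear}) once more, we get $\gamma^*I=I_0$. So $\gamma^*$ induces an equivariant isomorphism $S[I/F]\cong S[I_0/F]$. This proves part (c).

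\subsection{Variation of the parameter} Let $c'$ be transcendental over $\Q (c)$, and choose a derivation $\partial$ of $\C$ with $\partial c=0$ and $\partial c'=1$. Let $(D,U)$ be the fundamental pair of the action in the sense of \cite{F24}, that is, the derivations given by the two standard nilpotent elements of $\mathfrak{sl}_2$. The variety $X_c$ and this pair are defined over $\Q (c)$. So $\partial$, acting on coefficients, is a locally finite derivation of $\OO (X_c)$ which commutes with $D$ and $U$.

Suppose that $X_c\cong X_{c'}$ equivariantly, and transport $\partial$ to $\OO (X_{c'})$. From now on $A$ and $F$ refer to $X_{c'}$. The derivation $\partial$ preserves $A=\krn D\cap\krn U$. It also preserves the ideal generated by the images of $D$ and $U$, which is the ideal of the origin. By {\it Corollary\,\ref{finite}}, $\partial$ preserves the filtration of $A$. Hence $\partial\Delta\in\Delta\,\C [\Delta ]$, and local finiteness forces $\partial\Delta =a\Delta$ with $a\in\C$. Therefore:
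\[
\partial F=2a\Delta^2+(2+2ac'-a)\Delta +2c'
\]
Apply {\it Lemma\,\ref{double}} to the derivation of degree zero which $\partial$ induces on $\bar{A}$. Since $F$ is square-free in $\C [\Delta ]$, it divides $\partial F$, and so $\partial F=2aF$. The constant terms give $ac'=1$. The coefficients of $\Delta$ then give $4-a=4-2a$, so $a=0$, a contradiction. This proves part (d), and with it {\it Theorem\,\ref{main3}}.


\section{Questions and remarks}

Freudenburg asks in \cite{F25}, Section 7, whether the action of $SL_2$ on the surface $SL_2/N$ extends holomorphically to $\C^4$, and whether the actions of its finite nonabelian subgroups extend to $\C^4$. The argument of {\it Lemma\,\ref{Smith}} answers the first question, and the second for one subgroup.

\begin{proposition} For any holomorphic action of the binary octahedral group $\Gamma$ on $\C^4$, there is no $\Gamma$-equivariant holomorphic embedding of $SL_2/N$ in $\C^4$.
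\end{proposition}

\begin{proof} Suppose that there is one, and let $x$ be the base point of $SL_2/N$. It lies in the fixed point set $M$ of ${\rm BD}_8$ in $\C^4$, which is an $\F_2$-acyclic complex manifold. Since $M$ is connected and $\Gamma$-stable, the ${\rm BD}_8$-module $T_x\C^4$ is invariant under conjugation by $\Gamma$. This conjugation permutes the three nontrivial linear characters of ${\rm BD}_8$ transitively, and two of them occur in $T_x(SL_2/N)$. So $T_x\C^4$ is the sum of the four linear characters, and $M$ is a plane or a disc. Then $\Gamma /{\rm BD}_8\cong S_3$ acts on $M$ through a cyclic group. Hence the binary tetrahedral group fixes $x$, although it is not contained in $N$.
\end{proof}

A test case for {\it Theorem\,\ref{main2}(b)} is the following hypersurface, which is of the kind studied in \cite{KZ}.

\begin{question} Is the $PSL_2$-variety $\{ (q,u,v,t)\in\V_2\times\A^3\,\vert\, \det q=u+u^2v+t^3\}$ isomorphic to $\A^5$ as a variety?
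\end{question}

If so, the action is not linearizable. Indeed, $u+u^2v+t^3$ is not a variable, since the Russell cubic is not $\A^3$ \cite{ML}.

\begin{question} Does $PSL_2$ have a nonlinearizable action on $\A^6$ with a three-dimensional orbit?
\end{question}

\begin{question} Is every action of a connected simple group on $\A^n$ with an orbit of codimension two linearizable, for all $n$?
\end{question}

By {\it Theorem\,\ref{main3}}, a minimal presentation of $X_c$ has dimension seven or eight.

\begin{question} Is the presentation $X_c\subset\V_3\oplus\V_1\oplus\V_1$ minimal?
\end{question}


\end{document}
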